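\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Hn}{\mathbb{H}^{n+1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[The Christoffel problem without symmetry]
{The Christoffel problem in $\mathbb{H}^{n+1}$ without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Christoffel problem in hyperbolic space asks for a closed, uniformly
$h$-convex hypersurface whose hyperbolic curvature radii add up to a given
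function $f$ on $\mathbb{S}^n$. It was solved by L.~Chen for even $f$ obeying
a convexity condition.

We prove existence with evenness replaced by a degree condition. Convexity is
obtained from either of two scale invariant assumptions on $f$. One is of first
order and M\"obius invariant, and we determine its best constant in
$\mathbb{H}^3$. The other is of second order, with an explicit constant that
does not degenerate as $n\to\infty$. For symmetric data we also weaken Chen's
condition. As a consequence, we solve the Nirenberg problem under a $C^2$
pinching condition that is uniform in the dimension.
\end{abstract}

\maketitle

\section{Introduction}

Christoffel's problem is to recover a closed convex hypersurface of Euclidean
space from the sum of its curvature radii, given as a function of the normal.
It was settled by Firey \cite{Fi} and Berg \cite{Be}. Espinar, G\'alvez and Mira
\cite{EGM} found its counterpart in hyperbolic space, which we recall in
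Section 2. In analytic terms, one is given a positive function $f$ on $\Sn$,
$n\ge2$, and looks for $\vp>0$ with
\begin{equation}\label{CP}
\Delta\vp-\frac n2\frac{|D\vp|^2}{\vp}+\frac n2\Big(\vp-\frac1\vp\Big)
=\vp^{-1}f .
\end{equation}
Here $D$ and $\Delta$ refer to the round metric $g_0$. Equivalently
$\tr B[\vp]=f$, where
\[
B[\vp]=\vp D^2\vp+\tfrac12\big(\vp^2-1-|D\vp|^2\big)I .
\]
A smooth positive function $\vp$ is \emph{$h$-convex} if $B[\vp]\ge0$, and
\emph{uniformly $h$-convex} if $B[\vp]>0$. The geometric problem requires a
uniformly $h$-convex solution.

Chen \cite[Theorem 1.1]{Ch} proved that such a solution exists if $f$ is even and
\begin{equation}\label{Chen}
D^2(f^{-1})-|Df^{-1}|I+\frac{f^{-1}}{2+\frac8n\max f}\,I\ge0 .
\end{equation}
Luo and Wei \cite{LW} and Hu, Li and Xu \cite{HLX} extended this to the
horospherical $p$-Christoffel--Minkowski problem of Li and Xu \cite{LX}. Their
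theorems also require even data, and for \eqref{CP} they do not go beyond
\eqref{Chen}. More recently, Liu, Xu and Zhou \cite{LXZ} proved a constant rank
theorem for general elliptic equations involving $B[\vp]$. We know of no earlier
existence theorem for uniformly $h$-convex solutions of \eqref{CP} without
symmetry.

Evenness cannot simply be dropped, because of the Kazdan--Warner obstruction.
We replace it by a condition on the map
\[
\Theta_f:\Sn\to\R^{n+1},\qquad \Theta_f(x)=Df(x)-\Delta f(x)\,x .
\]
Let $\mu_f(x)$ be the positive part of the largest eigenvalue of $D^2f(x)$, and put
\[
[f]=\sup_{x\ne y\in\Sn}\frac1{|\mathbb S^{n-1}|}\int_{\Sn}|Df(\zeta)|
\Big(\frac{|x-y|}{|\zeta-x|\,|\zeta-y|}\Big)^{n-1}d\sigma(\zeta).
\]
This seminorm is M\"obius invariant, and $[f]\le\pi\max|Df|$ (see Section 2).

\begin{theorem}\label{Main}
For each $n\ge2$ there is a constant $c_n>0$, with $c_2=1$, such that the
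following holds. Let $f$ be a smooth positive function on $\Sn$ satisfying one
of the conditions
\begin{itemize}
\item[(1a)] $\Theta_f$ has no zero and $\deg(\Theta_f/|\Theta_f|)\ne0$;
\item[(1b)] $f$ is invariant under a closed subgroup $G\subset O(n+1)$ that
fixes no nonzero vector;
\end{itemize}
and one of the conditions
\begin{itemize}
\item[(2a)] $[f]\le c_n\min f$;
\item[(2b)] $n\ge3$ and
$\big(\mu_f^2+|Df|^2\big)^{1/2}\le\dfrac{n-2}{4n}\min f$ on $\Sn$.
\end{itemize}
Then \eqref{CP} has a smooth uniformly $h$-convex solution. Under {\rm(1b)} the
solution can be taken $G$-invariant.
\end{theorem}

\begin{remark}\label{rem}
Condition (1a) is open in $C^2$. By Borsuk's theorem it holds for every even $f$
for which $\Theta_f$ has no zero. If $f$ is a Morse function with $\Delta f\neq0$
at its critical points, the Lefschetz formula gives
\begin{equation}\label{index}
\deg(\Theta_f/|\Theta_f|)=\sum_{Df(x)=0,\ \Delta f(x)<0}
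(-1)^{\operatorname{ind}(f,x)}-(-1)^n .
\end{equation}
So (1a) is the index counting condition of Bahri--Coron \cite{BC} and
Chang--Yang \cite{CY}.

If $\max f\ge2n$, then \eqref{Chen} implies (2a) for $n=2$ and (2b) for $n\ge3$
(Remark \ref{compare}). Unlike \eqref{Chen}, these two conditions survive
multiplication of $f$ by any positive constant.
\end{remark}

In $\mathbb H^3$ the constant in (2a) is optimal.

\begin{theorem}\label{Sharp}
For every $\delta>0$ there is a smooth positive function $f$ on $\mathbb S^2$
satisfying {\rm(1a)}, $[f]\le(1+\delta)\min f$ and $\max f\le(1+\delta)\min f$,
for which \eqref{CP} has no $h$-convex solution.
\end{theorem}

For symmetric data there is a third sufficient condition.

\begin{theorem}\label{Sym}
Let $f$ be smooth and positive and satisfy {\rm(1b)}. Define $\rho>0$ by
$\sinh^2\rho=\frac2n\max f$, and assume that
\begin{equation}\tag{2c}
D^2(f^{-1})-\tanh\rho\,|Df^{-1}|\,I+e^{-2\rho}\Big(f^{-1}+\frac1{n-1}\Big)I>0 .
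\end{equation}
Then \eqref{CP} has a smooth, $G$-invariant, uniformly $h$-convex solution.
\end{theorem}

Since $\tanh\rho<1$ and $e^{2\rho}<2\cosh2\rho=2+\frac8n\max f$, this contains
Chen's theorem for every value of $\max f$. If $f$ is replaced by $\eps f$ and
$\eps\to0$, then (2c) turns into the strict form $D^2(f^{-1})+f^{-1}I>0$ of the
Euclidean condition of Guan and Ma \cite{GM}.

Evenness can also be removed for the other symmetric functions of the radii
treated in \cite{LW,HLX}. Here our result is only perturbative, and it does not
contain the theorems of those papers.

\begin{theorem}\label{Higher}
There is $\eps_n>0$ with the following property. If $2\le k\le n-1$ and $f>0$ is
smooth, satisfies {\rm(1a)} or {\rm(1b)}, and $|Df|\le\eps_n\min f$, then
$\sigma_k(B[\vp])=f$ has a smooth uniformly $h$-convex solution.
\end{theorem}

The main difficulty is to preserve convexity. The constant rank argument of
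\cite{GM,Ch} needs a pointwise inequality that contains the term
$-|D\log\vp||Df^{-1}|$. Without symmetry the hypersurface can lie far from the
origin, and this term is then out of control. We prove instead quantitative
lower bounds for $B[\vp]$ that do not depend on the position of the
hypersurface. Under (2a) they come from integral representations, in the spirit
of \cite{Fi,LWW} for the linear Euclidean problem. Under (2b) they come from a
barrier for the least eigenvalue.

As observed in \cite{EGM}, equation \eqref{CP} says that $\vp^{-2}g_0$ has
scalar curvature $(n-1)(2f+n)$. For $n\ge3$ its Schouten tensor is
$B[\vp]+\frac12I$. Applying Theorem \ref{Main} to $f=\lambda K-\frac n2$ with
$\lambda$ large, and rescaling the metric, we obtain a result on the Nirenberg
problem.

\begin{corollary}
Let $n\ge3$. If a smooth function $K>0$ satisfies {\rm(1a)} or {\rm(1b)}, and
satisfies {\rm(2b)} with strict inequality, then $K$ is the scalar curvature of
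a metric conformal to $g_0$ with positive definite Schouten tensor.
\end{corollary}

The index counting theorems of \cite{CY,CX,MM} assume that $\max K/\min K$ is
close to $1$, and the explicit thresholds there, such as $2^{2/(n-2)}$, tend to
$1$ as $n\to\infty$. The corollary uses derivative bounds, which those theorems
do not need, but its range does not shrink. For example, it applies to all
functions $C^2$-close to $1+\eps x_1^2$ whenever $0<\eps<\frac{n-2}{8n}$.

Section 2 collects the geometric background. Section 3 contains the a priori
estimates and Section 4 the full rank theorem. The theorems above are proved in
Section 5.

\section{Preliminaries}

\subsection{The Christoffel problem in $\Hn$}
We regard $\Hn$ as the upper unit hyperboloid in $\R^{n+1,1}$, with origin
$N=(0,1)$. For $Y=(\sinh r\,\theta,\cosh r)\in\Hn$ let
\[
\ell_Y(x)=-\langle Y,(x,1)\rangle=\cosh r-\sinh r\;\theta\cdot x,\qquad x\in\Sn .
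\]
We write $Y\to P\in\Sn$ if $r\to\infty$ and $\theta\to P$. A smooth function
$\vp>0$ defines a map into $\Hn$,
\begin{equation}\label{X}
X(x)=\frac\vp2(-x,1)+\frac{1+|D\vp|^2}{2\vp}(x,1)-(D\vp,0),
\end{equation}
and $\ell_{X(x)}$ agrees with $\vp$ to first order at $x$. If $B[\vp]>0$, then
$X$ parametrizes a closed embedded hypersurface with principal curvatures
$\kappa_i>1$ by the inverse of its horospherical Gauss map. Its horospherical
support function is $\log\vp$, and its hyperbolic curvature radii
$1/(\kappa_i-1)$ are the eigenvalues of $B[\vp]$; see \cite[Section 5]{ACW} and
\cite{EGM}. Thus \eqref{CP} prescribes the sum of the radii.

Isometries of $\Hn$ act on $\Sn$ as M\"obius maps $\Phi$, and on support
functions by $\vp^\Phi=|d\Phi|^{-1}\vp\circ\Phi$, where $|d\Phi|$ is the
conformal factor. This action permutes the functions $\ell_Y$ transitively. The
eigenvalues of $B[\vp^\Phi]$ at $x$ are those of $B[\vp]$ at $\Phi(x)$. For
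$a\in\R^{n+1}$ with $|a|<1$ we use
\[
\Phi_a(x)=a+\frac{1-|a|^2}{|x+a|^2}(x+a),\qquad
|d\Phi_a|=\frac{1-|a|^2}{|x+a|^2}.
\]
If $a=|a|P$ and $z\in\R^n$ is the stereographic coordinate with $z(P)=0$, then
$\Phi_a$ is the dilation $z\mapsto\eps z$ with $\eps=(1-|a|)/(1+|a|)$.

We call a function $v$ \emph{balanced} if $\int_{\Sn}v\,x\,d\sigma=0$. Every
$\vp>0$ has a balanced image $\vp^{\Phi_a}$. Indeed, the map
$a\mapsto\int|x+a|^2\vp(\Phi_a(x))\,x\,d\sigma$ extends continuously to $|a|\le1$
and is a positive multiple of $a$ when $|a|=1$, so it has an interior zero.

The line element $\frac{|x-y|}{|\zeta-x||\zeta-y|}|d\zeta|$ is M\"obius
invariant and has the same form in stereographic coordinates. Hence
$[f\circ\Phi]=[f]$. Sending $x,y$ to $0,\infty$ and using polar coordinates, we
see that the normalized integral defining $[f]$ is the mean of $\int|Df|\,ds$
over the circular arcs from $x$ to $y$. Two opposite arcs form a circle of
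length at most $2\pi$, so $[f]\le\pi\max|Df|$.

\subsection{The conformal metric}
Let $\vp>0$ be smooth. Put $u=\log\vp$, $g=\vp^{-2}g_0$, $B=B[\vp]$ and
$f=\tr B$. Let $\nabla$ be the connection of $g$ and $p=\nabla u$. Quantities
involving $\nabla$ or $p$ are measured with $g$, and those involving $D$ with
$g_0$; thus $|p|=|D\vp|$. We identify $B$ with the tensor $g(B\cdot,\cdot)$, and
write $\mathring B$ for its trace-free part and $\lambda_1\le\dots\le\lambda_n$
for its eigenvalues.

For any function $v$ we have
$\nabla^2v=D^2v+du\otimes dv+dv\otimes du-\langle Du,Dv\rangle g_0$. Therefore
\begin{equation}\label{hessu}
\nabla^2u=B+p\otimes p+\tfrac12(1-\vp^2-|p|^2)g .
\end{equation}
If $e$ is a $g_0$-unit vector, then $2u_e\,e-Du$ has length $|Du|$. So for
$e_1=\vp e$,
\begin{equation}\label{hess}
\big|\vp^{-2}\nabla_{11}v-D^2v(e,e)\big|\le|Du||Dv| .
\end{equation}

The tensor $B$ is a Codazzi tensor of $g$, and the plane spanned by orthonormal
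eigenvectors $e_i,e_j$ has curvature $1+\lambda_i+\lambda_j$. These are standard
facts of conformally flat geometry; a proof for all $n\ge2$ is in
\cite[Lemma 2.1]{LXZ}. It follows that $\operatorname{div}_gB=df$, and the Ricci
identity gives
\begin{equation}\label{Simons}
(\Delta_gB)_{11}=\nabla_{11}f-\sum_j(\lambda_j-\lambda_1)(1+\lambda_1+\lambda_j).
\end{equation}

We need the Kazdan--Warner identity (see \cite{EGM,LX} for this setting) and the
integration by parts of Obata \cite{Ob}.

\begin{lemma}\label{ids}
For $1\le k\le n-1$ and every conformal vector field $V$ on $\Sn$,
\begin{equation}\label{KW}
\int_{\Sn}V\big(\sigma_k(B)\big)\,\vp^{-n}d\sigma=0 .
\end{equation}
Moreover,
\begin{equation}\label{Obata}
\int_{\Sn}|\mathring B|^2\vp^{-n-1}d\sigma
=-\frac{n-1}n\int_{\Sn}\langle Df,D\vp\rangle\vp^{-n}d\sigma .
\end{equation}
In particular, if $\vp$ is balanced and $f$ is constant, then $\vp$ is constant.
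\end{lemma}

\begin{proof}
The $k$-th Newton tensor of a Codazzi tensor is divergence free and has trace
$(n-k)\sigma_k$. Pairing it with $\nabla V$ and integrating gives
$\int\sigma_k(B)\operatorname{div}_gV\,dv_g=0$, which is \eqref{KW}. By
\eqref{hessu}, the trace-free part of $\nabla^2(\vp^{-1})$ is
$-\vp^{-1}\mathring B$. Pair this with $\mathring B$, integrate, and use
$\operatorname{div}_g\mathring B=\frac{n-1}ndf$ to get \eqref{Obata}. If $f$ is
constant, then $D^2\vp$ is a multiple of $I$, so $\vp$ is the restriction of an
affine function. A balanced affine function is constant.
\end{proof}

\section{The a priori estimates}

In Lemmas \ref{round}--\ref{C2}, $\vp$ is $h$-convex and $f=\tr B[\vp]$. The
first lemma expresses the fact that $h$-convex bodies are uniformly close to
balls \cite{BM}. For even $\vp$ it is a slight refinement of
\cite[Lemmas 7.2 and 7.3]{LX}, whose argument we adapt.

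\begin{lemma}\label{round}
We have $\ell_{X(x)}\le\vp$ on $\Sn$ for every $x$. There are $R\ge0$ and
$Y\in\Hn$, called a centre of $\vp$, such that
\begin{equation}\label{C01}
\cosh R\le\frac\vp{\ell_Y}\le e^R,\qquad
\ell_Y\Big|D\log\frac\vp{\ell_Y}\Big|\le\tanh R,\qquad
\sinh^2R\le\frac2n\max f .
\end{equation}
If $\vp$ is invariant under a group $G$ as in {\rm(1b)}, we can take $Y=N$.
\end{lemma}

\begin{proof}
For the first claim we may assume $X(x)=N$, that is, $\vp(x)=1$ and $D\vp(x)=0$.
Along a unit speed great circle from $x$, the function $y=\sqrt\vp$ satisfies
$y''\ge\frac14(y^{-3}-y)\ge1-y$, because $B\geq0$. Hence
\[
y(s)-1=\int_0^s\sin(s-r)\,(y''+y-1)(r)\,dr\ge0\qquad(0\le s\le\pi).
\]

The function $Y\mapsto\max(\vp/\ell_Y)$ tends to infinity with $d(Y,N)$. Choose
$Y$ to minimize it, and move $Y$ to $N$. The maximum points of $\vp$ do not all
lie in an open hemisphere, since otherwise a small displacement of $Y$ towards
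the opposite pole would lower the maximum. For $G$-invariant $\vp$ this property
holds without any normalization, as each orbit has barycentre $0$.

At a maximum point $B\ge0$ gives $\vp\ge1$, so $\max\vp=e^R$ with $R\ge0$. Given
$x$, take a maximum point $x'$ with $x\cdot x'\ge0$. Then
\[
\vp(x)\ge\ell_{X(x')}(x)=\cosh R+\sinh R\;x\cdot x'\ge\cosh R .
\]
Since $\ell_{X(x)}\le e^R$, the last coordinate of $X(x)$ is at most $\cosh R$.
By \eqref{X} and $\vp\ge\cosh R$, this gives
\[
|Du|^2\le2\vp^{-1}\cosh R-1-\vp^{-2}\le\tanh^2R .
\]
Finally, at a minimum point of $\vp$ we have
$f\ge\frac n2(\vp^2-1)\ge\frac n2\sinh^2R$.
\end{proof}

\begin{lemma}\label{conc}
If $\vp_j$ are $h$-convex with centres $Y_j\to P\in\Sn$, then
$\vp_j/\vp_j(-P)\to\frac12(1-x\cdot P)$ boundedly, and locally uniformly on
$\Sn\setminus\{P\}$.
\end{lemma}

\begin{proof}
The assertion holds for $\ell_{Y_j}$ in place of $\vp_j$. By \eqref{C01}, the
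oscillation of $\log(\vp_j/\ell_{Y_j})$ is at most $\log2$. Its gradient is at
most $1/\ell_{Y_j}$, which tends to $0$ locally uniformly away from $P$.
\end{proof}

\begin{lemma}\label{C2}
If $\vp$ is balanced, then $\vp^{-1}+|D\log\vp|\le C(n)$ and
$\|\vp\|_{C^2}\le C$, where $C$ depends only on $n$ and an upper bound for $f$.
\end{lemma}

\begin{proof}
The function $1-x\cdot P$ is not balanced. By Lemma \ref{conc}, the centres of
all balanced $h$-convex functions therefore lie in a fixed compact set. The
$C^0$ and $C^1$ bounds follow from \eqref{C01}, and the $C^2$ bound from
$0\le B\le fI$.
\end{proof}

It remains to control the M\"obius map that balances a solution. For this we use
the map
\[
\mathcal G(a,\vp)=\int_{\Sn}D(f\circ\Phi_a)\,\vp^{-n}d\sigma\in\R^{n+1}.
\]
For constant $\vp$ it is the map of Chang and Yang \cite{CY}. The expansions
below are familiar from the Nirenberg problem \cite{CY,Li,LNW}.

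\begin{lemma}\label{escape}
Let $f$ be a smooth function such that $\Theta_f$ has no zero.
\begin{itemize}
\item[(i)] There is no sequence $(a_j,\vp_j)$ such that $|a_j|\to1$, $\vp_j$
converges uniformly to a positive constant, and
\begin{equation}\label{allV}
\int_{\Sn}V(f\circ\Phi_{a_j})\,\vp_j^{-n}d\sigma=0
\quad\text{for all conformal vector fields }V.
\end{equation}
\item[(ii)] For every constant $c>0$ and all $r<1$ close to $1$,
\[
\deg\big(\mathcal G(\cdot,c),\{|a|<r\},0\big)=\deg(\Theta_f/|\Theta_f|).
\]
\end{itemize}
\end{lemma}

\begin{proof}
We may take both constants equal to $1$. Let $a=|a|P$, $z$ and $\eps$ be as in
Section 2.1, and let $\tilde f(z)$ be $f$ in this coordinate. Its Euclidean
derivatives $\partial^i\tilde f$, $i\le3$, are bounded on $\R^n$ uniformly in
$P$. Put
\[
d\nu=\vp^{-n}(1+|z|^2)^{-n}dz,\qquad
I_\eps=\int_{|z|<1/\eps}|z|^2(1+|z|^2)^{-n}dz .
\]
As $\eps\to0$, $I_\eps$ has a positive limit if $n\ge3$ and tends to infinity if
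$n=2$. When $\eps\to0$ and $\vp\to1$ uniformly, we have, uniformly in $P$,
\begin{align}
\int\partial\tilde f(\eps z)\,d\nu&=\nu(\R^n)\,\partial\tilde f(0)+O(\eps),
\label{e1}\\
\int z\cdot\partial\tilde f(\eps z)\,d\nu&=\partial\tilde f(0)\cdot\int z\,d\nu
+\eps I_\eps\Big(\frac4n\Delta f(P)+o(1)\Big).\label{e2}
\end{align}
The first holds because $\int|z|\,d\nu$ is bounded. For the second, note that
$z\cdot(\partial\tilde f(\eps z)-\partial\tilde f(0))$ equals
$\eps\,\partial^2\tilde f(0)(z,z)+O(\eps^2|z|^3)$ for $|z|<1/\eps$ and is
$O(|z|)$ elsewhere. These errors contribute $O(\eps)$ if $n=2$ and
$O(\eps^2|\log\eps|)$ if $n\ge3$. In both cases this is $o(\eps I_\eps)$.

(i) Apply \eqref{allV} to the translations and the dilation of $\R^n$. The left
sides of \eqref{e1} and \eqref{e2} then vanish. By \eqref{e1},
$Df(P_j)=O(\eps_j)$. Since $\int z\,d\nu_j\to0$, \eqref{e2} gives
$\Delta f(P_j)\to0$. So $\Theta_f(P_j)\to0$, a contradiction.

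(ii) The vector field $D(x\cdot P)$ is $-z\cdot\partial_z$. By \eqref{e2} with
$\vp=1$,
\[
\mathcal G(a,1)\cdot P=\tfrac{2^{n+2}}n\,\eps^2I_\eps\big(-\Delta f(P)+o(1)\big).
\]
Since $\mathcal G(a,1)=n\int(f\circ\Phi_a)\,x\,d\sigma$, its component
orthogonal to $P$ is
\[
2^{n+1}n\int\big(\tilde f(\eps z)-\tilde f(0)\big)\frac{z\,dz}{(1+|z|^2)^{n+1}}
=C\eps\big(Df(P)+o(1)\big),\qquad C=C(n)>0 .
\]
After the two components are multiplied by positive constants, the map
$P\mapsto\mathcal G(rP,1)$ is uniformly close to $\Theta_f$. Hence the two maps
are homotopic in $\R^{n+1}\setminus\{0\}$.
\end{proof}

\section{Full rank theorem}

\begin{theorem}\label{FRT}
Let $f>0$ be smooth and let $\vp$ be an $h$-convex solution of \eqref{CP}. If
$f$ satisfies {\rm(2a)} or {\rm(2b)}, then $\vp$ is uniformly $h$-convex. The
same is true if $f$ satisfies {\rm(2c)} and $\vp$ is invariant under a group $G$
as in {\rm(1b)}.
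\end{theorem}

The proof rests on three estimates. In each of them $\vp$ is an arbitrary
$h$-convex solution of \eqref{CP}.

\begin{lemma}\label{two}
Let $n=2$ and $x\in\mathbb S^2$. Let $z\in\mathbb C$ be a stereographic
coordinate with $z(x)=0$, and write $g=\psi^{-2}|dz|^2$. There is
$b\in\mathbb C$ such that $\psi(z)>\psi(0)|1+bz|^2$ for $z\neq0$, and
\begin{equation}\label{rep}
(\lambda_2-\lambda_1)(x)=\frac1\pi\bigg|\int_{\mathbb C}
\frac{\psi(0)^2(1+bz)^3}{\psi(z)^2}\,\frac{f_z}{z}\,dA\bigg| .
\end{equation}
Consequently $\lambda_2-\lambda_1\le[f]$, with strict inequality unless $f$ is
constant.
\end{lemma}

\begin{proof}
We have $\psi=\frac12(1+|z|^2)\vp$. The function $\frac12(1+|z|^2)\ell_{X(x)}$
is a real linear combination of $1$, $\operatorname{Re}z$, $\operatorname{Im}z$
and $|z|^2$, with value $\psi(0)$ at $0$. So it has the form
$\psi(0)|1+bz|^2+\alpha|z|^2$. Here $\alpha>0$, because $\ell_{X(x)}$ is
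positive at the point $z=-1/b\in\mathbb C\cup\{\infty\}$. The first claim now
follows from Lemma \ref{round}.

Put $Q=B(\partial_z,\partial_z)=\psi_{zz}/\psi$. Then
$\lambda_2-\lambda_1=4\psi^2|Q|$, and in particular $Q=O(|z|^{-4})$. Equation
\eqref{CP} reads $f=4(\psi\psi_{z\bar z}-\psi_z\psi_{\bar z})-1$.
Differentiating gives $f_z=4\psi^2Q_{\bar z}$. As $(1+bz)^3Q$ vanishes at
infinity, the Cauchy--Pompeiu formula yields
\[
Q(0)=-\frac1\pi\int_{\mathbb C}\frac{(1+bz)^3Q_{\bar z}}z\,dA ,
\]
which proves \eqref{rep}. By the first claim, the right side of \eqref{rep} is
at most
\[
\frac1{2\pi}\int_{\mathbb C}\frac{2|f_z|}{|z|\,|1+bz|}\,dA ,
\]
and it is strictly smaller unless $f$ is constant. This is the normalized
integral in the definition of $[f]$ for the points $z=0$ and $z=-1/b$.
\end{proof}

\begin{lemma}\label{all}
For every $n\ge2$ there is $C_0(n)$ such that $|\mathring B|\le C_0(n)[f]$.
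\end{lemma}

\begin{proof}
The statement is M\"obius invariant, so we may assume that $\vp$ is balanced.
Below, $C$ depends only on $n$. Put $M=\max\vp$ and $Z=M\max|D^2\vp|$. Then
$|\mathring B|\le Z$ and $M|D\vp|\le\pi Z$. By Lemma \ref{C2}, $|Du|\le C$ and
$M\le C\vp$.

Write \eqref{CP} as
\[
\Delta\vp+n\vp=n\Psi,\qquad \Psi=\frac{1+\frac2nf+\vp^2+|D\vp|^2}{2\vp}.
\]
Differentiating $\vp\Psi$ gives $\vp D\Psi=\frac1nDf+\mathring B\,Du$, so
$M|D\Psi|\le C(|Df|+|\mathring B|)$.

Given a unit vector $e\in T_x\Sn$, consider the Killing field
$V(\zeta)=(\zeta\cdot x)e-(\zeta\cdot e)x$. It satisfies $|V|\le1$, $V(x)=e$ and
$DV(x)=0$. The function $V\vp$ is balanced, $(\Delta+n)V\vp=nV\Psi$, and
$D(V\vp)=D^2\vp(e,\cdot)$ at $x$. The Green function of $\Delta+n$ on balanced
functions has gradient bounded by $C|x-\zeta|^{1-n}$. Hence
\[
M|D^2\vp(x)|\le C\int_{\Sn}\frac{|Df|+|\mathring B|}{|x-\zeta|^{n-1}}\,
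d\sigma(\zeta).
\]
Taking $y=-x$ in the definition of $[f]$ shows that
$\int|Df||x-\zeta|^{1-n}d\sigma\le C[f]$, and so also $\int|Df|\,d\sigma\le C[f]$.
We split the integral of the second term at $|x-\zeta|=r$ and obtain
\[
Z\le C[f]+CrZ+Cr^{1-n}\|\mathring B\|_{L^2(d\sigma)} .
\]
By \eqref{Obata},
\[
\|\mathring B\|_{L^2(d\sigma)}^2\le CM\max|D\vp|\int_{\Sn}|Df|\,d\sigma\le CZ[f].
\]
For a small $r=r(n)$ we conclude that $Z\le C[f]+C\sqrt{Z[f]}$. Thus
$Z\le C[f]$.
\end{proof}

We set $c_2=1$ and $c_n=1/(2nC_0(n))$ for $n\ge3$.

The third estimate uses the following barrier. For $n\ge3$ and $s<0$ put $h=e^s$
and
\[
\Omega(s)=(n-2)\int_0^1t^{n-3}\,\omega\,dt,\qquad
\omega=\Big(\frac h{h+t^2(1-h)}\Big)^{1/2}.
\]

\begin{lemma}\label{barrier}
We have $0<\Omega<1$ and
\begin{gather}
\frac n2\Omega'-(1-h)(\Omega'+\Omega'')=\frac{n-2}4\sqrt h,\label{ode}\\
0<\Omega'\le\frac\Omega2,\qquad|\Omega''|\le\frac\Omega4,\qquad
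(n-1)\Omega'-\Omega''\le\Big(\frac n2-\frac34\Big)\Omega .\label{bds}
\end{gather}
\end{lemma}

\begin{proof}
For $0<t\le1$ we have $0<\omega<1$ and $\theta:=t^2/(h+t^2(1-h))\in(0,1]$. Also
\[
\omega_s=\tfrac12\theta\omega,\qquad
\omega_{ss}=\big(\tfrac34\theta^2-\tfrac12\theta\big)\omega,\qquad
t\omega_t=-(1-h)\theta\omega .
\]
On $[0,1]$ we have $|\frac34\theta^2-\frac12\theta|\le\frac14$, and
$\frac n2\theta-\frac34\theta^2$ is increasing. So the first two formulas give
\eqref{bds}. The first and third, with an integration by parts in $t$, give
$2(1-h)\Omega'=(n-2)(\Omega-\sqrt h)$. Differentiating this identity yields
\eqref{ode}.
\end{proof}

\begin{lemma}\label{DL}
Assume {\rm(2b)}. Put $m=\frac1n\min f$, $\kappa=1+2m$,
$S=\kappa+\vp^2+|D\vp|^2$, $h=\vp^2/S$ and $s=\log h$. Then
\[
\lambda_1\ge m\big(1-\Omega(s)\big)>0\quad\text{on }\Sn .
\]
\end{lemma}

\begin{proof}
Let $E=B-mg$, so that $\tr E\ge0$ and $\operatorname{div}_gE=df$. By
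\eqref{hessu},
\[
\nabla^2u=E+p\otimes p+\Big(\kappa-\frac S2\Big)g .
\]
It follows that $\nabla S=Sp+2Ep$ and $\nabla s=p-\frac2SEp$, and that
\[
\operatorname{div}_g(Ep)=\langle\nabla f,p\rangle+|E|^2+E(p,p)
+\Big(\kappa-\frac S2\Big)\tr E .
\]
Therefore
\[
\Delta_gs=|p|^2+n\kappa-\frac n2S+2\Big(1-\frac\kappa S\Big)\tr E
-\frac2S\langle\nabla f,p\rangle-\frac2S|E|^2+\frac4{S^2}|Ep|^2 .
\]
Insert this in $\Delta_g\Omega(s)=\Omega'\Delta_gs+\Omega''|\nabla s|^2$. Using
$|p|^2=(1-h)S-\kappa$ and \eqref{ode}, we get
\begin{align*}
\Delta_g\Omega(s)={}&-\frac{n-2}4S\sqrt h+\kappa\big[(n-1)\Omega'-\Omega''\big]
+2\Omega'\Big(1-\frac\kappa S\Big)\tr E-\frac{2\Omega'}S\langle\nabla f,p\rangle\\
&-\frac{2\Omega'}S|E|^2+\frac{4(\Omega'+\Omega'')}{S^2}|Ep|^2
-\frac{4\Omega''}SE(p,p).
\end{align*}
We multiply by $m$ and use \eqref{bds}, $m\le\kappa/2$ and
$\kappa|p|^2\le S^2/4$. The last two terms satisfy
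\[
\frac{4m(\Omega'+\Omega'')}{S^2}|Ep|^2\le\frac38|E|^2,\qquad
\frac{4m|\Omega''|}S|E(p,p)|\le m\Omega|E|\le\frac12|E|^2+\frac14m\kappa\Omega .
\]
Hence
\begin{equation}\label{LO}
m\Delta_g\Omega(s)\le-\frac{n-2}4mS\sqrt h+\frac{n-1}2m\kappa\Omega
+\kappa\tr E+|E|^2+\frac\kappa{2S}|\nabla f||p| .
\end{equation}

Suppose that the minimum of $\lambda_1+m\Omega(s)$ is less than $m$, and let
$x_0$ be a minimum point. There $T=m-\lambda_1$ satisfies $m\Omega<T\le m$, so
$T(\kappa-T)>\frac12m\kappa\Omega$. By \eqref{Simons},
\begin{equation}\label{LB}
\begin{split}
(\Delta_gB)_{11}&=\nabla_{11}f-\kappa\tr E-|E|^2-nT(\kappa-T)\\
&<\nabla_{11}f-\kappa\tr E-|E|^2-\frac n2m\kappa\Omega .
\end{split}
\end{equation}
Extend $e_1$ by parallel transport along the $g$-geodesics from $x_0$. The
smooth function $B(e_1,e_1)+m\Omega(s)$ has a local minimum at $x_0$, so
$(\Delta_gB)_{11}+m\Delta_g\Omega(s)\ge0$ there. Adding \eqref{LO} and
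\eqref{LB} gives
\[
\frac{n-2}4mS\sqrt h<\nabla_{11}f+\frac\kappa{2S}|\nabla f||p| .
\]
Now $S\sqrt h=\vp\sqrt S$ and $|\nabla f|=\vp|Df|$, while \eqref{hess} gives
$\nabla_{11}f\le\vp(\vp\mu_f+|p||Df|)$. Divide by $\vp\sqrt S$. Since
$\vp^2+|p|^2=S-\kappa$, the Cauchy--Schwarz inequality yields
\[
\frac{n-2}{4n}\min f<\Big(1+\frac\kappa{2S}\Big)\Big(1-\frac\kappa S\Big)^{1/2}
\big(\mu_f^2+|Df|^2\big)^{1/2}\le\big(\mu_f^2+|Df|^2\big)^{1/2}.
\]
This contradicts (2b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{FRT}]
Assume (2a). If $n=2$, Lemma \ref{two} gives $\lambda_2-\lambda_1<\min f$, so
$2\lambda_1=f-(\lambda_2-\lambda_1)>0$. If $n\ge3$, Lemma \ref{all} gives
$\lambda_1\ge f/n-|\mathring B|\ge f/(2n)$. Under (2b) we apply Lemma \ref{DL}.

Under (2c) we use the constant rank computation of \cite{GM,Ch}, applied
directly to the least eigenvalue as in \cite{BIS,LW}, and we keep the term
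quadratic in $B$. Suppose that $\lambda_1(x_0)=0$. Transport an orthonormal
eigenbasis in parallel along the $g$-geodesic $r\mapsto\exp_{x_0}(re_j)$. For
any $\tau\in\R$, the function $B(e_1+\tau re_j,e_1+\tau re_j)$ is nonnegative
and vanishes at $r=0$. Summing its second derivatives over $j$ gives
\[
(\Delta_gB)_{11}+4\tau\nabla_1f+2\tau^2f\ge0 .
\]
Take $\tau=-\nabla_1f/f$. By \eqref{Simons} and $|B|^2\ge f^2/(n-1)$,
\[
\nabla_{11}f-\frac{2(\nabla_1f)^2}f\ge f+\frac{f^2}{n-1},\qquad\text{that is,}
\qquad\nabla_{11}(f^{-1})+f^{-1}+\frac1{n-1}\le0 .
\]
By \eqref{hess}, with $e=e_1/\vp$,
\[
D^2(f^{-1})(e,e)-|Du||Df^{-1}|+\vp^{-2}\Big(f^{-1}+\frac1{n-1}\Big)\le0 .
\]
Lemma \ref{round} with $Y=N$ gives $|Du|\le\tanh\rho$ and $\vp\le e^\rho$. This
contradicts (2c).
\end{proof}

\begin{remark}\label{compare}
We verify the comparison made in Remark \ref{rem}. Assume \eqref{Chen} and
$\max f\ge2n$. For each $t\ge0$ the function $w=f^{-1}+t$ satisfies
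$D^2w-|Dw|I+\frac1{18}wI\ge0$. At a maximum point of $y=|Dw|/w$ this implies
$y^2-y+\frac1{18}\ge0$, so $\max y\ne\frac1{16}$. Since $\max y$ is continuous
in $t$ and tends to $0$ as $t\to\infty$, we get $y<\frac1{16}$ for $t=0$. Also
$D^2f\le(\frac1{18}-y+2y^2)fI$. Hence
\[
\mu_f+|Df|\le\Big(\frac1{18}+\frac1{128}\Big)e^{\pi/16}\min f<\frac1{12}\min f .
\]
This gives (2b) for $n\geq3$ and (2a) for $n=2$.
\end{remark}

\section{The proofs of the main theorems}

\subsection{Proof of Theorems \ref{Main} and \ref{Sym}}
We use the Leray--Schauder degree. As in \cite{CY,Li}, the M\"obius parameter is
treated as a separate unknown. For Theorem \ref{Main} put
$f_t=(1-t)\min f+tf$. For Theorem \ref{Sym} put
$f_t^{-1}=(1-t)(\max f)^{-1}+tf^{-1}$, as in \cite{Ch}. The first path preserves
$\min f$ and the second preserves $\max f$. Hence each $f_t$, $0\le t\le1$,
satisfies the condition (2a), (2b) or (2c) assumed of $f$.

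Let $\mathcal X$ be the space of balanced $C^2$ functions, and let
\[
\mathcal U=\{\vp\in\mathcal X:\ \vp>1/C_*,\ \|\vp\|_{C^2}<C_*,\ B[\vp]>0\}.
\]
By Lemma \ref{C2} we can fix $C_*$ so that every balanced $h$-convex function
with $\tr B\le\max f$ satisfies the first two inequalities. For $|a|<1$ and
$\vp\in\overline{\mathcal U}$ define
\[
\mathcal T_t(a,\vp)=(\Delta+n)^{-1}\bigg[
\frac{\frac n2(1+\vp^2+|D\vp|^2)+f_t\circ\Phi_a+\xi\cdot x}\vp\bigg]\in\mathcal X .
\]
Here $\xi\in\R^{n+1}$ is chosen so that the bracket is balanced. It exists and
is unique because the matrix $\int\vp^{-1}x\otimes x\,d\sigma$ is positive
definite. For $|a|\le r<1$ the bracket is bounded in $C^1$, so $\mathcal T$ is a
compact homotopy by the Schauder estimates \cite{GT}. If
$\vp=\mathcal T_t(a,\vp)$, then $\vp$ is smooth and
\begin{equation}\label{mult}
\tr B[\vp]=f_t\circ\Phi_a+\xi\cdot x .
\end{equation}

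We record two facts. First, a fixed point $\vp\in\overline{\mathcal U}$ with
$\xi=0$ lies in $\mathcal U$. Indeed, its image under $\Phi_a^{-1}$ is an
$h$-convex solution of \eqref{CP} with datum $f_t$, so $B[\vp]>0$ by
Theorem \ref{FRT}.

Second, $\mathcal T_0$ does not depend on $a$. For a fixed point of
$\mathcal T_0$, the identity \eqref{KW} with $V=D(\xi\cdot x)$ gives $\xi=0$. By
Lemma \ref{ids}, the only fixed point is $c=(1+\frac2nf_0)^{1/2}$. At $t=0$ the
bracket without the term in $\xi$ is $\frac n2(\vp+(c^2+|D\vp|^2)/\vp)$, whose
derivative at $\vp=c$ vanishes. So the derivatives of $\xi$ and $\mathcal T_0$
vanish at $c$, and
\begin{equation}\label{one}
\deg(\mathrm{Id}-\mathcal T_0,\mathcal U,0)=1 .
\end{equation}

\emph{Assume {\rm(1b)}.} Take $a=0$ and restrict to $G$-invariant functions, as
in \cite{GG}. Then $\xi$ is fixed by $G$, so $\xi=0$. By the first fact there is
no fixed point on $\partial\mathcal U$. The proof of \eqref{one} applies in the
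invariant subspace. Hence $\mathcal T_1(0,\cdot)$ has an invariant fixed point
in $\mathcal U$. This proves Theorem \ref{Sym}, and Theorem \ref{Main} under (1b).

\emph{Assume {\rm(1a)}.} Consider
\[
\mathcal L_t(a,\vp)=\big(\mathcal G(a,\vp),\ \vp-\mathcal T_t(a,\vp)\big),
\]
where $\mathcal G$ is formed with $f$ itself for every $t$. Let $(a,\vp)$ be a
zero with $\vp\in\overline{\mathcal U}$. Applying \eqref{KW} to \eqref{mult}
with $V=D(\xi\cdot x)$, we find
\begin{equation}\label{xi}
0=t\,\xi\cdot\mathcal G(a,\vp)+\int_{\Sn}|D(\xi\cdot x)|^2\vp^{-n}d\sigma .
\end{equation}
Thus $\xi=0$ and $\vp\in\mathcal U$. Moreover, $(a,\vp)$ satisfies \eqref{allV}.
For $t>0$ this is \eqref{KW}. For $t=0$ we have $\vp=c$, so \eqref{allV} holds
for Killing fields by the divergence theorem, and for gradients of linear
functions because $\mathcal G(a,c)=0$. These span the conformal vector fields.

Suppose that there are zeros $(a_j,\vp_j)$ of $\mathcal L_{t_j}$ with
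$|a_j|\to1$. Along a subsequence, $f_{t_j}\circ\Phi_{a_j}$ converges boundedly
and almost everywhere to a constant, and $\vp_j$ converges in $C^1$ to a
positive balanced $C^{1,1}$ function. The limit is a weak solution of \eqref{CP}
with constant datum. It is therefore smooth, and it is constant by
Lemma \ref{ids}. This contradicts Lemma \ref{escape}(i).

So for $r$ close to $1$, no $\mathcal L_t$ vanishes on the boundary of
$\mathcal O=\{|a|<r\}\times\mathcal U$. At $t=0$ the second component vanishes
only for $\vp=c$. We may therefore deform the first component linearly to
$\mathcal G(a,c)$ without changing the zero set. The product formula,
\eqref{one} and Lemma \ref{escape}(ii) give
\[
\deg(\mathcal L_1,\mathcal O,0)=\deg(\mathcal L_0,\mathcal O,0)
=\deg(\Theta_f/|\Theta_f|)\ne0 .
\]
If $(a,\vp)$ is a zero of $\mathcal L_1$, then $\vp^{\Phi_a^{-1}}$ is the
required solution.\qed

\subsection{Proof of Theorem \ref{Sharp}}
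We construct a $C^1$-open set of data without $h$-convex solutions, and then
show that it contains a function satisfying (1a).

\emph{Step 1.} By mollifying
$\frac\pi4(1+\frac\delta2)\operatorname{sign}(\cos2\theta)$ we obtain a smooth
periodic function $\gamma$ with
\[
J:=\frac1\pi\Big|\int_0^{2\pi}\gamma e^{-2i\theta}d\theta\Big|>1,\qquad
\frac1{2\pi}\int_0^{2\pi}|\gamma'|\,d\theta<1+\delta .
\]
Let $\beta$ be smooth and nondecreasing, with $\beta=0$ on $(-\infty,0]$ and
$\beta=1$ on $[1,\infty)$. In the stereographic coordinate $z=e^{t+i\theta}$ put
\[
F=1+\frac1L\Big[\big(\beta(t)-\beta(t-L)\big)\gamma(\theta)
+\big(\beta(t)+\beta(t-L)\big)\max|\gamma|+\frac{|z|^2}{1+|z|^2}\Big].
\]
Then $F$ is smooth on $\mathbb S^2$, $1\le F\le1+O(1/L)$, and $\partial_tF>0$
away from the poles. On the cylinder with metric $dt^2+d\theta^2$, the gradient
of $F$ is $O(1/L)$ in $L^\infty$. It differs from
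$L^{-1}\mathbf 1_{[0,L]}(t)\gamma'(\theta)\partial_\theta$ by $O(1/L)$ in $L^1$.

The weight in the definition of $[F]$, relative to the cylinder metric, is
$|\frac z{z-z_1}-\frac z{z-z_2}|$. The function $\frac z{z-z_1}$ differs from
$\mathbf 1_{\{|z|>|z_1|\}}$ by a function whose norm in $L^1(dt\,d\theta)$ is
bounded independently of $z_1\in\mathbb C\cup\{\infty\}$. So the weight is at
most $1$ plus a function bounded in $L^1$, and
\[
[F]\le\frac1{2\pi}\int_0^{2\pi}|\gamma'|\,d\theta+O(1/L).
\]
On the other hand,
\begin{equation}\label{J}
\frac1\pi\Big|\int_{\mathbb C}\frac{F_z}z\,dA\Big|
=\frac1{2\pi}\Big|\iint e^{-2i\theta}(F_t-iF_\theta)\,dt\,d\theta\Big|=J+O(1/L),
\end{equation}
and the same expansion holds in the coordinate $1/z$. Fix $L$ so large that
$[F]<1+\delta$, $\max F<1+\delta$, and the quantity \eqref{J} exceeds $\max F$
in both coordinates.

\emph{Step 2.} We claim that no $f$ sufficiently close to $F$ in $C^1$ admits an
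$h$-convex solution. Otherwise there are $f_j\to F$ in $C^1$ with $h$-convex
solutions $\vp_j$ and centres $Y_j$. Apply \eqref{KW} with $V=\partial_t$. Since
$\partial_tF\ge0$ and $\vp_j/\ell_{Y_j}$ varies by a factor of at most $2$, we
obtain
\[
\int_{\mathbb S^2}\partial_tF\;\ell_{Y_j}^{-2}\,d\sigma\to0 .
\]
The measure $\ell_Y^{-2}d\sigma$ has mass $4\pi$ and concentrates at $P$ as
$Y\to P$. Hence a subsequence of $Y_j$ converges to a pole. Replacing $z$ by
$1/z$ if necessary, we may assume that this pole is $z=\infty$.

Apply Lemma \ref{two} at $z=0$. By Lemma \ref{conc}, $\psi_j/\psi_j(0)\to1$
locally uniformly on $\mathbb C$. The inequality
$|1+b_jz|^2\le\psi_j/\psi_j(0)$ then forces $b_j\to0$. The integrand in
\eqref{rep} is bounded by $C|z|^{-3}|1+b_jz|^{-1}$, and
\[
\int_{|z|>R}\frac{dA}{|z|^3|1+b_jz|}=\int_{|\zeta|<1/R}\frac{dA}{|\zeta+b_j|}
\le\frac{2\pi}R .
\]
We may therefore pass to the limit in \eqref{rep}. Thus $\lambda_2-\lambda_1$ at
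$z=0$ converges to the quantity \eqref{J}, which exceeds $\max F$. But
$h$-convexity gives $\lambda_2-\lambda_1\le f_j$. This proves the claim.

\emph{Step 3.} A $C^1$-small change makes $F$ constant near its maximum point. A
further small change produces a Morse function $f$ that has a saddle point $q$
and satisfies $\Delta f\ne0$ at every critical point. Choose normal coordinates
$y$ at $q$ that diagonalize $D^2f(q)$. For $\alpha>0$ let $\Xi$ be a
diffeomorphism of $\R^2$ that is the identity outside the unit disc, with
$\Xi(0)=0$ and $d\Xi(0)=\operatorname{diag}(\alpha,1)$. Near $q$, replace $f(y)$
by $f(\eps\,\Xi(y/\eps))$.

This changes $f$ by $O(\eps)$ in $C^1$. For small $\eps$ it preserves the
critical points and their indices, and the choice of $\alpha$ gives
$\Delta f(q)$ either sign. By \eqref{index} the two resulting degrees differ by
one. So one of the two functions satisfies (1a), and by Steps 1 and 2 it has all
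the required properties.\qed

\subsection{Proof of Theorem \ref{Higher}}
Define $m>0$ by $\binom nkm^k=\min f$. Put $c=\sqrt{1+2m}$ and
$\delta=m/c^2\in(0,\frac12)$. For $\vp=c(1+\delta\eta)$ we have
\[
B[\vp]=m\Big[I+(1+\delta\eta)D^2\eta+\eta I
+\frac\delta2(\eta^2-|D\eta|^2)I\Big].
\]
Hence
\[
\frac{\sigma_k(B[\vp])}{\min f}=1+\frac kn(\Delta+n)\eta+\mathcal Q(\eta),
\]
where $\mathcal Q$ is a polynomial in $(\eta,D\eta,D^2\eta)$ with no terms of
degree less than two. Its coefficients are bounded in terms of $n$.

Let $\mathcal A^j$ be the space of functions whose derivatives up to order $j$
lie in the Lorentz space $L^{n,1}(\Sn)$. The space $\mathcal A^1$ embeds in
$C^0$ \cite{St}, so it is an algebra and $\mathcal A^3\subset C^2$. Let $\Pi$ be
the $L^2$ projection onto balanced functions. By the $L^q$ estimates for
$1<q<\infty$ and real interpolation, $(\Delta+n)^{-1}\Pi$ is bounded from
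$\mathcal A^0$ to $\mathcal A^2$. It commutes with Killing fields, so it is also
bounded from $\mathcal A^1$ to $\mathcal A^3$. By the contraction principle, for
$q$ small in $\mathcal A^1$ the equation
\begin{equation}\label{fix}
\eta=\frac nk(\Delta+n)^{-1}\Pi\big(q-\mathcal Q(\eta)\big)
\end{equation}
has a unique small solution $\eta\in\mathcal A^3$. It depends continuously on
$q$, and $\|\eta\|_{\mathcal A^3}\le C\|q\|_{\mathcal A^1}$. All these constants
depend only on $n$.

For $a=|a|P$ we have $|d\Phi_a|\le C\eps/(\eps^2+r^2)$, where $r$ is the
distance from $-P$. Therefore
\[
\big\||d\Phi_a|\big\|_{L^{n,1}}\le C\int_0^\pi\frac{\eps\,dr}{\eps^2+r^2}\le C
\quad\text{uniformly in }a .
\]
So $q_{t,a}=t(f\circ\Phi_a/\min f-1)$ satisfies
$\|q_{t,a}\|_{\mathcal A^1}\le C\eps_n$ for all $t\in[0,1]$ and $|a|<1$. If
$\eps_n$ is small, \eqref{fix} yields a continuous family of positive $C^2$
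functions $\vp_{t,a}$ with $\vp_{0,a}=c$, $B[\vp_{t,a}]>0$ and
\[
\sigma_k(B[\vp_{t,a}])=(1-t)\min f+tf\circ\Phi_a+\xi_{t,a}\cdot x
\]
for some $\xi_{t,a}\in\R^{n+1}$. The equation is elliptic at these functions, so
they are smooth \cite{GT}. Under (1b), uniqueness shows that $\vp_{1,0}$ is
$G$-invariant. Then $\xi_{1,0}=0$, and we are done.

Assume (1a). If $\mathcal G(a,\vp_{t,a})=0$, then \eqref{KW} gives \eqref{xi}.
As in Section 5.1, $\xi_{t,a}=0$ and \eqref{allV} holds. Suppose that there are
such zeros $(t_j,a_j)$ with $|a_j|\to1$, and let $\eta_j$ be the corresponding
solutions of \eqref{fix}. Along a subsequence, $q_{t_j,a_j}$ converges in $L^2$
to a small constant $q_\infty$. The solution $\eta_\infty$ for $q_\infty$ is
rotation invariant by uniqueness, hence constant. Since all these solutions are
small in $C^2$, \eqref{fix} gives
\[
\|\eta_j-\eta_\infty\|_{W^{2,2}}\le C\|q_{t_j,a_j}-q_\infty\|_{L^2}
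+\tfrac12\|\eta_j-\eta_\infty\|_{W^{2,2}} .
\]
Together with the $C^2$ bound, this shows that $\eta_j\to\eta_\infty$ uniformly,
contrary to Lemma \ref{escape}(i).

Thus for $r$ close to $1$, the Brouwer degree of
$a\mapsto\mathcal G(a,\vp_{t,a})$ on $\{|a|<r\}$ does not depend on $t$. At
$t=0$ it is nonzero by Lemma \ref{escape}(ii). So there is a zero $a$ at $t=1$,
and the image of $\vp_{1,a}$ under $\Phi_a^{-1}$ solves $\sigma_k(B)=f$.\qed

\end{document}
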